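\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\LGr}{\mathsf{LGr}}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}

\title[Gushel--Mukai varieties and projections from lines]{Gushel--Mukai varieties: birationalities by projection from lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre and Kuznetsov proved that two smooth complex Gushel--Mukai varieties of dimension at least $3$ are birational if they are period partners or dual. We give a short proof of this theorem. When two dual varieties satisfy an incidence condition, an identity between quadratic forms shows that they have a common linear projection. Any two period partners or dual varieties are joined by at most three such steps. The construction is the same in dimensions $3$, $4$, $5$, and $6$, for ordinary and special varieties alike, and needs no generality assumption.
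\end{abstract}

\maketitle

\section{Introduction}

A Gushel--Mukai (GM) variety is obtained by cutting a cone over the Grassmannian $\Gr(2,5)$ with hyperplanes and one quadric. The smooth ones have dimension at most $6$ and come in two types, ordinary and special. A construction of Iliev and Manivel \cite{IM}, extended by Debarre and Kuznetsov \cite{DK1}, encodes their equations in a Lagrangian subspace $A\subset\bw3V_6$ and a hyperplane $V_5\subset V_6$, where $V_6$ is a vector space of dimension $6$. Two GM varieties of equal dimension are called \emph{period partners} when they share the same Lagrangian $A$, and \emph{dual} when their Lagrangians are $A$ and $A^\perp\subset\bw3V_6^\vee$.

The two main results of \cite{DK1}, Corollary~4.16 and Theorem~4.20, together say that \emph{smooth complex GM varieties of dimension $n\ge3$ which are period partners or dual are birational}. We give a new proof of this statement (Theorem~\ref{theorem-main}). The classification results of \cite{DK1} are not discussed here.

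The original proof rests on four constructions. Fivefolds and sixfolds are shown to be rational by means of quintic del Pezzo surfaces. Partner threefolds are compared with a double cover of $\PP^3$, dual fourfolds with a double cover of $\Gr(2,4)$, and dual threefolds with a component of a reducible quartic section of $\Gr(2,4)$. The last three comparisons require the discriminants of two quadric fibrations, and the very last also uses the projective duality of Eisenbud--Popescu--Walter (EPW) sextics to avoid degenerate positions. The later treatments that we know of also rely on these fibrations. The survey \cite{D} sketches a variant for ordinary partner fourfolds, based on conic bundles and Brauer groups. The map between dual threefolds, which is the line transform of \cite[Section~7.2]{DIM}, is analyzed further in \cite[Section~4]{DK2}, and the map between dual fourfolds in \cite[Section~3]{LMV}.

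We use a single construction. Consider dual varieties $X$ and $X'$ given by hyperplanes $V_5\subset V_6$ and $v^\perp\subset V_6^\vee$, and call them \emph{incident} if $v\in V_5$. In suitable coordinates, their quadratic equations differ essentially by a sign. An isotropic subspace for an auxiliary quadratic form then provides a line on each variety, and a two-line computation shows that the projections from these lines are birational onto the same image (Proposition~\ref{proposition-incident}). This holds for \emph{every} incident pair. It then remains to see that two period partners are incident to a common dual, and this is a dimension count.

Several ingredients come from earlier work. The incidence condition and the associated map to $\Gr(2,4)$ are taken from \cite[Section~4.5]{DK1}, and the passage through a common dual is used for fourfolds in \cite[Theorem~4.15]{DK1}. For threefolds, projection from a line is the classical starting point of the line transform. Our linear algebra is a variation on the isotropic reduction of \cite[Appendix~C]{DK1}. The new part is Lemma~\ref{lemma-isotropic} with the identity~\eqref{key}, which together replace the four constructions above.

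In Section~\ref{section-data}, we recall the Lagrangian description of GM varieties and prove the known smoothness criterion. Section~\ref{section-birationalities} contains the construction and the proof of the theorem. The dimension count is in Appendix~\ref{section-strata}; it rests on estimates due to O'Grady, for which we include short proofs. Thus we need only definitions from \cite{DK1}. Apart from textbook facts, the one result we quote is that the homogeneous coordinate ring of a Grassmannian in its Pl\"ucker embedding is Cohen--Macaulay \cite{H}.

\subsection{Notation and conventions}
The base field is $\CC$, and $V_k$ and $U_k$ denote vector spaces of dimension $k$. We write $\PP(V)$ for the space of lines in $V$ and $U^\perp\subset V^\vee$ for the annihilator of $U\subset V$. A quadratic form and its polar bilinear form are denoted by the same letter. For $s\in\{0,1\}$, the coordinate on $\CC^s$ is understood to be zero if $s=0$.

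The wedge product makes $\bw3V_6$ a symplectic space. A \textsf{decomposable vector} in an exterior power is a non-zero product of vectors.

\section{GM varieties and Lagrangian data}\label{section-data}

\subsection{Lagrangian data}\label{subsection-data}
A \textsf{GM variety} of dimension $n$ is an integral $n$-dimensional scheme of the form
\[
X=\mathsf{C}_K\Gr(2,V_5)\cap\PP(W)\cap Q .
\]
Here $\mathsf{C}_K\Gr(2,V_5)\subset\PP(\bw2V_5\oplus K)$ is the cone with vertex $\PP(K)$, the subspace $W\subset\bw2V_5\oplus K$ has dimension $n+5$, and $Q$ is a quadric. We fix an isomorphism $\bw5V_5\simeq\CC$, which makes $\bw3V_5$ the dual of $\bw2V_5$. The cone is defined by the Pl\"ucker quadrics $w\mapsto z\wedge w\wedge w$, for $z\in V_5$.

Assume that $X$ is smooth. It then misses $\PP(K)$, because the Pl\"ucker quadrics are singular there while $X$ has codimension $4$ in $\PP(W)$. Hence $s:=\dim(W\cap K)$ is $0$ or $1$, and the equation of $Q$ is non-degenerate on $W\cap K$. The orthogonal complement of $W\cap K$ in $W$ projects isomorphically onto a subspace $W_0\subset\bw2V_5$, and we obtain
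\begin{equation}\label{equations}
X=\{[w,t]\in\PP(W_0\oplus\CC^s)\mid w\wedge w=0,\ \ q(w)=t^2\}
\end{equation}
for a quadratic form $q$ on $W_0$. One calls $X$ \textsf{ordinary} if $s=0$ and \textsf{special} if $s=1$.

Set $V_6:=\CC e\oplus V_5$ and
\begin{equation}\label{lagrangian}
A:=\{e\wedge w+\xi\mid w\in W_0,\ \xi\in\bw3V_5,\ \xi\vert_{W_0}=q(w,-)\}\subset\bw3V_6 .
\end{equation}
This space has dimension $10$. It is Lagrangian because $q$ is symmetric and
\begin{equation}\label{wedge}
(e\wedge w+\xi)\wedge(e\wedge w'+\xi')=e\wedge(w\wedge\xi'-w'\wedge\xi).
\end{equation}
The triple $(V_6,V_5,A)$ is the \textsf{Lagrangian data} of $X$. This is the definition given in the proof of \cite[Theorem~3.6]{DK1}, where $V_6$ is viewed as the space of quadrics containing $X$; our vector $e$ is the quadric $t^2-q(w)$.

Conversely, take a Lagrangian $A\subset\bw3V_6$, a hyperplane $V_5\subset V_6$, and $s\in\{0,1\}$. Choose $e\notin V_5$, write the elements of $A$ as $e\wedge w+\xi$, and let $W_0$ be the space of all $w$ that occur. By \eqref{wedge}, we have $w\wedge\xi'=w'\wedge\xi$ on $A$. Therefore
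\[
q(w):=w\wedge\xi
\]
is a well-defined quadratic form on $W_0$, and \eqref{lagrangian} holds by a dimension count. Adding a vector of $V_5$ to $e$ changes $q$ by a Pl\"ucker quadric. Rescaling $e$ or the volume form rescales $q$, which can be compensated by rescaling $t$. Up to isomorphism, the scheme \eqref{equations} thus depends only on $(V_6,V_5,A)$ and $s$.

By \eqref{lagrangian}, the annihilator of $W_0$ is $N:=A\cap\bw3V_5$, so the expected dimension of this scheme is
\begin{equation}\label{dimension}
n=5-\dim(N)+s .
\end{equation}
We denote the scheme by $X^n_{A,V_5}$. It is defined whenever $\dim(N)\in\{5-n,6-n\}$.

\subsection{Smoothness}
The following criterion is part of \cite[Theorem~3.16]{DK1}. As there and in \cite{D}, it comes from a Jacobian computation.

\begin{prop}\label{proposition-smooth}
Let $n\ge3$. The scheme $X=X^n_{A,V_5}$ is smooth of pure dimension $n$ if and only if $A$ contains no decomposable vectors. In that case, $X$ is irreducible and spans $\PP(W_0\oplus\CC^s)$.
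\end{prop}

\begin{proof}
Let $G\subset\PP(\bw2V_5\oplus\CC^s)$ be the variety defined by $w\wedge w=0$. It has dimension $6+s$. Extend $q$ to $\bw2V_5$ and set $\ell:=\dim(N)$. Then $X$ is cut out in $G$ by $\ell$ linear forms and by $q(w)-t^2$, so it is non-empty and has dimension at least $n$ everywhere.

Let $[w,t]\in X$. Since $w\ne0$, the variety $G$ is smooth at this point, with conormal space $V_5\wedge w$. The differential of $q(w)-t^2$ is $2(\xi,-t)$, where $e\wedge w+\xi\in A$. Hence $X$ fails to be smooth of dimension $n$ at $[w,t]$ exactly when
\begin{equation}\label{jacobian}
c\xi+\nu=z\wedge w\qquad\text{and}\qquad ct=0
\end{equation}
for some $z\in V_5$ and some non-zero $(c,\nu)\in\CC\oplus N$. If this happens, $(ce+z)\wedge w=c(e\wedge w+\xi)+\nu$ is a decomposable vector in $A$.

Conversely, let $a\in A$ span $\bw3U_3$. If $U_3\not\subset V_5$, we may assume $a=(e+z)\wedge w$, with $z\in V_5$ and $w\in W_0$ decomposable. Then $q(w)=w\wedge z\wedge w=0$, so $[w,0]\in X$, and \eqref{jacobian} holds with $c=1$. If $U_3\subset V_5$, the linear form $a\in N$ vanishes on $\PP(\bw2U_3\oplus\CC^s)\subset G$. The remaining $\ell$ equations of $X$ have a common zero on this space, since $2+s-\ell=n-3\ge0$. At that point, \eqref{jacobian} holds with $(c,\nu)=(0,a)$.

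Finally, assume that $X$ is smooth of pure dimension $n$. The homogeneous coordinate ring of $G$ is Cohen--Macaulay \cite{H}, hence so is its quotient $R$ by the $\ell+1$ equations of $X$. As $\dim(R)\ge2$, we have $R_d=H^0(X,\mathcal O_X(d))$ for all $d$. For $d=0$, this shows that $X$ is connected, and for $d=1$, that it spans $\PP(W_0\oplus\CC^s)$.
\end{proof}

\subsection{Period partners and duality}\label{subsection-duality}
Fix a volume form on $V_6$. The isomorphism
\[
\bw3V_6\longrightarrow\bw3V_6^\vee,\qquad a\longmapsto a\wedge(-)
\]
preserves decomposable vectors and Lagrangian subspaces, and sends each Lagrangian onto its annihilator. In particular, if a Lagrangian $A$ contains no decomposable vectors, neither does the Lagrangian $A^\perp$.

\begin{defi}[{\cite[Sections~3.6 and~3.7]{DK1}}]
Consider two smooth GM varieties of equal dimension, with Lagrangian data $(V_6,V_5,A)$ and $(V'_6,V'_5,A')$. They are \textsf{period partners} if some isomorphism $V'_6\simeq V_6$ takes $A'$ to $A$, and \textsf{dual} if some isomorphism $V'_6\simeq V_6^\vee$ takes $A'$ to $A^\perp$.
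\end{defi}

For $[v]\in\PP(V_6)$, the space $F_v:=v\wedge\bw2V_6$ is Lagrangian. We define the \textsf{EPW strata} $Y_A^k$ and the sets $S_A^n$ by
\[
Y_A^k:=\{[v]\in\PP(V_6)\mid\dim(A\cap F_v)=k\},\qquad S_A^n:=Y_A^{5-n}\cup Y_A^{6-n}.
\]
Since $F_v^\perp=\bw3(v^\perp)$, the isomorphism above takes $A\cap F_v$ to $A^\perp\cap\bw3(v^\perp)$. Therefore $X^n_{A^\perp,v^\perp}$ is defined exactly for $[v]\in S_A^n$. Symmetrically, $X^n_{A,V_5}$ is defined exactly for $[V_5]\in S^n_{A^\perp}\subset\PP(V_6^\vee)$.

\section{Birationalities}\label{section-birationalities}

In Sections~\ref{subsection-equations} and~\ref{subsection-incident}, we fix $n\ge3$, a Lagrangian $A$ with no decomposable vectors, and dual varieties
\[
X=X^n_{A,V_5}\qquad\text{and}\qquad X'=X^n_{A^\perp,v^\perp}
\]
which are \textsf{incident}, meaning that $v\in V_5$. Their types are given by integers $s,s'\in\{0,1\}$. Both varieties are smooth and irreducible by Proposition~\ref{proposition-smooth}.

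\subsection{Equations of incident dual varieties}\label{subsection-equations}
Write $V_5=\CC v\oplus E$ and $V_6=\CC e\oplus\CC v\oplus E$. Choose a generator $\omega$ of $\bw4E$, and use $\omega$, $v\wedge\omega$, and $e\wedge v\wedge\omega$ to identify the top exterior powers of $E$, $V_5$, and $V_6$ with $\CC$. We also identify $\bw3E$ with $E^\vee$ by setting $y(x):=x\wedge y$. Every $a\in\bw3V_6$ has a unique expression
\begin{equation}\label{coordinates}
a=e\wedge(p+v\wedge x)+(y+v\wedge r),\qquad p,r\in\bw2E,\quad x\in E,\quad y\in E^\vee .
\end{equation}
If $a'$ has coordinates $(p',x',y',r')$, formula \eqref{wedge} becomes
\begin{equation}\label{symplectic}
a\wedge a'=p\wedge r'+y'(x)-p'\wedge r-y(x').
\end{equation}
In the notation of Section~\ref{subsection-data}, we have $w=p+v\wedge x$ and $\xi=y+v\wedge r$. The Pl\"ucker equations for $X$ are therefore $p\wedge p=0$ and $p\wedge x=0$, and its quadratic form is $q=p\wedge r+y(x)$.

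To treat $X'$, we use the dual decomposition $V_6^\vee=\CC v^*\oplus\CC e^*\oplus E^\vee$, in which $v^\perp=\CC e^*\oplus E^\vee$. Let $p^*,r^*\in\bw2E^\vee$ and $x^*\in\bw3E^\vee$ be the linear forms $p\wedge(-)$, $r\wedge(-)$, and $x\wedge(-)$. By \eqref{symplectic}, the element of $A^\perp$ corresponding to $a\in A$ is
\[
a\wedge(-)=v^*\wedge(p^*+e^*\wedge y)+(x^*-e^*\wedge r^*).
\]
This is \eqref{coordinates} with $(e,v,p,x,y,r)$ replaced by $(v^*,e^*,p^*,y,x^*,-r^*)$. For the dual volume form on $E^\vee$, we have $p^*\wedge r^*=p\wedge r$ and $y\wedge x^*=y(x)$. The Pl\"ucker equations for $X'$ are therefore $p\wedge p=0$ and $p^*\wedge y=0$, and its quadratic form is $-p\wedge r+y(x)$.

We now describe both varieties in terms of one vector space,
\[
B:=A\oplus\CC^s\oplus\CC^{s'} .
\]
We denote the last two coordinates by $t$ and $u$, and regard $p,x,y,r,t,u$ as linear maps on $B$. By \eqref{dimension}, the subspaces
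\begin{align*}
N&:=A\cap\bw3V_5=\{a\in A\mid p=0,\ x=0\},\\
N'&:=A\cap F_v=\{a\in A\mid p=0,\ y=0\}
\end{align*}
have dimensions $5-n+s$ and $5-n+s'$. The ambient spaces of $X$ and $X'$ are $\PP(W)$ and $\PP(W')$, where
\[
W=\{b\in B\mid u=0\}/N,\qquad W'=\{b\in B\mid t=0\}/N',
\]
and the equations are
\begin{equation}\label{two-systems}
\begin{aligned}
X&:&\quad p\wedge p&=0,&\quad p\wedge x&=0,&\quad f&:=p\wedge r+y(x)-t^2=0,\\
X'&:&\quad p\wedge p&=0,&\quad p^*\wedge y&=0,&\quad f'&:=p\wedge r-y(x)+u^2=0.
\end{aligned}
\end{equation}

\subsection{Birationality of incident dual varieties}\label{subsection-incident}
We will compare $f$ and $f'$ by means of the quadratic form
\[
h:=y(x)-t^2-u^2
\]
on $B$. The next lemma provides the common target $\PP(B/J)$ of our two projections.

\begin{lemm}\label{lemma-isotropic}
There are a subspace $J\subset B$ containing $N+N'$, on which $p$ and $h$ vanish, and a $2$-dimensional subspace $P\subset E$, such that
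\begin{itemize}
\item[\rm(a)] the map $W\to B/J$ is surjective and $x$ identifies its kernel with $P$;
\item[\rm(b)] the map $W'\to B/J$ is surjective and $y$ identifies its kernel with $P^\perp$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $C\subset B$ be the kernel of $p$. Since $A$ is Lagrangian, \eqref{symplectic} gives $y'(x)=y(x')$ for $b,b'\in C$. The polar form of $h$ on $C$ is thus
\begin{equation}\label{polar}
h(b,b')=y'(x)-tt'-uu',
\end{equation}
and its kernel contains $N+N'$.

Set $\delta:=\dim(N\cap N')$. An element of $N\cap N'$ has the form $v\wedge r'$, and \eqref{symplectic} shows that $p\wedge r'$ vanishes identically on $B$. Hence the map $p\colon B\to\bw2E$ has rank at most $6-\delta$, and we have
\[
\dim(C)\ge4+s+s'+\delta,\qquad\dim(N+N')=10-2n+s+s'-\delta .
\]
Any complex quadratic form in $d$ variables vanishes on a subspace of dimension $\lfloor d/2\rfloor$. Applying this to $C/(N+N')$, we find an $h$-isotropic subspace $J$ such that $N+N'\subset J\subset C$ and
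\[
\dim(J)=\left\lfloor\frac{\dim(C)+\dim(N+N')}2\right\rfloor\ge7-n+s+s'.
\]

The kernels of the maps in (a) and (b) are
\[
L:=(J\cap\{u=0\})/N\qquad\text{and}\qquad L':=(J\cap\{t=0\})/N'.
\]
Both have dimension at least $2$, because $\dim(W)=\dim(W')=n+5$ and $\dim(B/J)\le n+3$. The map $x$ is injective on $L$: if $x$ and $u$ vanish on $b\in J$, then $h(b)=0$ forces $t=0$, so that $b\in N$. In the same way, $y$ is injective on $L'$.

Since $J$ is isotropic, \eqref{polar} shows that $y(L')\subset E^\vee$ annihilates $P:=x(L)\subset E$. As $\dim(E)=4$, it follows that $\dim(L)=\dim(L')=2$ and $y(L')=P^\perp$. Both maps then have rank $n+3$, so they are surjective.
\end{proof}

\begin{prop}\label{proposition-incident}
The incident dual varieties $X$ and $X'$ are birational. More precisely, they have hyperplane sections with isomorphic complements.
\end{prop}

\begin{proof}
Take $J$ and $P$ as in Lemma~\ref{lemma-isotropic}, and let $\pi$ be a generator of $\bw2P$. The conditions
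\begin{equation}\label{open}
p\wedge p=0,\qquad p\wedge\pi\ne0
\end{equation}
mean that $p$ spans $\bw2U_p$ for a $2$-dimensional subspace $U_p\subset E$ such that
\[
E=U_p\oplus P,\qquad\text{and hence}\qquad E^\vee=U_p^\perp\oplus P^\perp .
\]
In that case, $p^*$ spans $\bw2U_p^\perp$, and the middle equations in \eqref{two-systems} read $x\in U_p$ and $y\in U_p^\perp$. Consider the following locally closed subsets, with their reduced structures:
\begin{itemize}
\item $Z\subset\PP(B/J)$, defined by \eqref{open};
\item $M\subset\PP(W)$, defined by \eqref{open} and $x\in U_p$;
\item $M'\subset\PP(W')$, defined by \eqref{open} and $y\in U_p^\perp$.
\end{itemize}

By Lemma~\ref{lemma-isotropic}(a), a vector of $B/J$ satisfying \eqref{open} has exactly one lift to $W$ with $x\in U_p$. To find it, apply a fixed linear section of $W\to B/J$, then subtract the element of the kernel which corresponds to the $P$-component of $x$. This lift depends regularly on the vector, so the projection $M\to Z$ is an isomorphism. By Lemma~\ref{lemma-isotropic}(b), so is $M'\to Z$.

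Two points which correspond under the resulting isomorphism $M\simeq M'$ are represented by vectors $b,b'\in B$ such that
\[
b-b'\in J,\qquad u=t'=0,\qquad x\in U_p,\qquad y'\in U_p^\perp .
\]
In particular $p=p'$, so \eqref{symplectic} gives $p\wedge(r-r')=y'(x)-y(x')$. Therefore
\begin{equation}\label{key}
\begin{aligned}
f(b)-f'(b')&=y'(x)-y(x')+y(x)+y'(x')-t^2-u'^2\\
&=h(b-b')+2y'(x).
\end{aligned}
\end{equation}
Both terms on the last line vanish. Thus $f(b)=f'(b')$, and the isomorphism $M\simeq M'$ takes $X\cap M$ onto $X'\cap M'$.

These are the open subsets of $X$ and $X'$ where $p\wedge\pi\ne0$, and it remains to see that they are non-empty. We have $p\wedge\pi=w\wedge(v\wedge\pi)$. The vector $v\wedge\pi$ is decomposable, so it does not belong to $N=W_0^\perp$. The linear form $p\wedge\pi$ is thus non-zero on $W$, and it does not vanish identically on $X$ because $X$ spans $\PP(W)$.
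\end{proof}

\begin{rema}
The centers of the two projections are the lines $\PP(L)$ and $\PP(L')$ from the proof of Lemma~\ref{lemma-isotropic}. They lie on $X$ and $X'$ by \eqref{two-systems}, since $p$ and $h$ vanish on $J$.
\end{rema}

\subsection{Arbitrary period partners and duals}
We conclude by composing these maps.

\begin{theo}[Debarre--Kuznetsov]\label{theorem-main}
Let $X_1$ and $X_2$ be smooth complex GM varieties of dimension $n\ge3$, each of them ordinary or special. If $X_1$ and $X_2$ are period partners or dual, they are birational.
\end{theo}

\begin{proof}
Write $X_1=X^n_{A,V_5}$. We have $n\le6$ by \eqref{dimension}, and $A$ contains no decomposable vectors by Proposition~\ref{proposition-smooth}. Since $S^n_{A^\perp}$ contains $[V_5]$, Proposition~\ref{proposition-meets} shows that $S_A^n$ meets every $3$-dimensional linear subspace of $\PP(V_6)$.

If $X_2$ is a period partner of $X_1$, we have $X_2\simeq X^n_{A,V'_5}$ for some hyperplane $V'_5\subset V_6$. Choose $[v]\in S_A^n\cap\PP(V_5\cap V'_5)$. The variety $X^n_{A^\perp,v^\perp}$ is incident to both $X_1$ and $X_2$, hence birational to both by Proposition~\ref{proposition-incident}.

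If $X_2$ is dual to $X_1$, choose $[v]\in S_A^n\cap\PP(V_5)$. The smooth GM variety $X^n_{A^\perp,v^\perp}$ is birational to $X_1$ by Proposition~\ref{proposition-incident}. It is a period partner of $X_2$, hence birational to $X_2$ by the previous case.
\end{proof}

\appendix

\section{Dimensions of EPW strata}\label{section-strata}

Let $A\subset\bw3V_6$ be a Lagrangian with no decomposable vectors, and let $Y_A^{\ge k}$ be the closed set $\bigcup_{j\ge k}Y_A^j$. The two lemmas below are weak forms of results of O'Grady (\cite{O1,O2,O3}; see \cite[Theorem~B.2]{DK1} for a summary).

We start with a standard first-order computation, which for $k=1$ appears in the proof of \cite[Proposition~B.3]{DK1}. Let $T\subset Y_A^k$ be a smooth locally closed subvariety and let $[v]\in T$. Write
\[
A\cap F_v=v\wedge K_v,\qquad K_v\subset\bw2(V_6/\CC v).
\]
The space $K_v$ has dimension $k$. It contains no decomposable vectors, so its non-zero elements have rank $4$. The spaces $A\cap F_v$ form a vector bundle on $T$. Hence, along a holomorphic arc $v(\tau)$ through $v$ in the cone over $T$, any $v\wedge\eta\in A$ extends to a holomorphic family $v(\tau)\wedge\eta(\tau)\in A$. The derivative $\dot v\wedge\eta+v\wedge\dot\eta$ belongs to $A$, so it is orthogonal to $v\wedge K_v$. We obtain
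\begin{equation}\label{tangent}
v\wedge\dot v\wedge\eta\wedge\eta'=0
\end{equation}
for all $\eta,\eta'\in K_v$ and all $\dot v\in V_6/\CC v$ tangent to $T$.

\begin{lemm}\label{lemma-upper}
For $k\ge1$, we have $\dim(Y_A^{\ge k})\le6-2k$. In particular, $Y_A^{\ge3}$ is finite and $Y_A^{\ge4}$ is empty.
\end{lemm}

\begin{proof}
It is enough to bound $\dim(Y_A^k)$ for all $k\ge1$. By \eqref{tangent}, we need to show that for $[v]\in Y_A^k$, the wedge product
\[
m\colon K_v\otimes K_v\longrightarrow\bw4(V_6/\CC v)\simeq(V_6/\CC v)^\vee
\]
has rank at least $2k-1$.

Suppose $\eta\wedge\eta'=0$, with $\eta,\eta'\in K_v$ non-zero. We have $\eta\in\bw2U_4$ for a hyperplane $U_4\subset V_6/\CC v$. Multiplication by $\eta$ is injective on $U_4$, so the relation forces $\eta'\in\bw2U_4$. Moreover, $\eta$ and $\eta'$ are independent, since $\eta\wedge\eta\ne0$. The line which they span in $\PP(\bw2U_4)$ meets the quadric $\Gr(2,U_4)$, and this gives a decomposable vector in $K_v$, a contradiction.

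Thus $\PP(\ker m)$ misses the Segre variety $\PP(K_v)\times\PP(K_v)$, which has dimension $2k-2$. As in Hopf's lemma on bilinear maps, it follows that $\ker m$ has codimension at least $2k-1$.
\end{proof}

\begin{lemm}\label{lemma-lower}
Let $k\in\{1,2\}$. If $Y_{A^\perp}^{\ge k}$ is non-empty, then $Y_A^{\ge k}$ is non-empty of dimension $6-2k$.
\end{lemm}

\begin{proof}
Let $\LGr$ be the Grassmannian of Lagrangians in $\bw3V_6$. Those which meet $F_v$ in dimension at least $k$ form an irreducible Schubert variety of codimension $k(k+1)/2=2k-1$. Therefore
\[
I:=\{([v],A')\in\PP(V_6)\times\LGr\mid\dim(A'\cap F_v)\ge k\}
\]
is an irreducible projective variety of dimension $\dim(\LGr)+6-2k$. Any isomorphism $V_6^\vee\simeq V_6$ makes $A^\perp$ a point of $\LGr$. The fiber of $I\to\LGr$ over this point is non-empty by assumption, and has dimension at most $6-2k$ by Lemma~\ref{lemma-upper}. By the theorem on the dimension of fibers, $I\to\LGr$ is dominant, hence surjective, and all its fibers have dimension at least $6-2k$. The fiber over $A$ is $Y_A^{\ge k}$, and Lemma~\ref{lemma-upper} gives the opposite inequality.
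\end{proof}

\begin{prop}\label{proposition-meets}
Let $3\le n\le6$. If $S^n_{A^\perp}$ is non-empty, then $S_A^n$ meets $\PP(V_4)$ for every $V_4\subset V_6$.
\end{prop}

\begin{proof}
For $n=3$, $4$, and $5$, the set $\PP(V_4)\cap Y_A^{\ge5-n}$ is non-empty of dimension at least $0$, $2$, and $3$ respectively; the first two cases follow from Lemma~\ref{lemma-lower}. By Lemma~\ref{lemma-upper}, the set $Y_A^{\ge7-n}$ is respectively empty, finite, and of dimension at most $2$. This settles these cases, since $S_A^n=Y_A^{\ge5-n}\smallsetminus Y_A^{\ge7-n}$.

For $n=6$, we must exclude an inclusion $\PP(V_4)\subset Y_A^{\ge1}$. If it holds, $T:=\PP(V_4)\cap Y_A^1$ is open and dense in $\PP(V_4)$ by Lemma~\ref{lemma-upper}. For $[v]\in T$, let $a=v\wedge\eta$ span $A\cap F_v$. Since $\eta$ has rank $4$, the vectors $z$ with $z\wedge a=0$ are the multiples of $v$. The morphism $T\to\PP(A)$ given by $[v]\mapsto[a]$ is thus injective.

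On the other hand, $a$ belongs to $\bw3U_5$, where
\[
U_5:=\{z\in V_6\mid v\wedge z\wedge\eta\wedge\eta=0\},
\]
and $U_5\supset V_4$ by \eqref{tangent}. The image of $T$ therefore lies in the union of the spaces $\PP(A\cap\bw3U_5)$, where $U_5$ runs through the pencil of hyperplanes containing $V_4$. By Lemma~\ref{lemma-upper} applied to $A^\perp$, these spaces have dimension at most $2$, and all but finitely many have dimension at most $1$. Their union has dimension at most $2$, which contradicts $\dim(T)=3$.
\end{proof}

\end{document}
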